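\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,multirow}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Tinf}{T_{\infty}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ot}{\leftarrow}
\newcommand{\down}{{\downarrow}}
\renewcommand{\O}{\mathrm{O}}

\title{Scheduling on Identical Machines with Communication Delay\\ and Unknown Execution Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study makespan minimization for $n$ precedence-constrained jobs on identical machines, where passing a result to another machine takes a fixed time. Polylogarithmic approximation algorithms are known for this classical problem, but they need the execution times as input. We show that polylogarithmic guarantees are possible with no advance information on the execution times. We give a deterministic $\O(\log^2 n)$-competitive algorithm that runs every job once and without interruption. As a function of $n$, this matches the best published offline approximation ratio. We also prove a lower bound of $\Omega(\log n)$. When jobs may be duplicated and redundant copies may be aborted, we determine the optimal randomized competitive ratio to be $\Theta(\log n/\log\log n)$. The same tight bound holds when machines receive work only in batches with a constant setup time.
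\end{abstract}

\section{Introduction}
A distributed computation consists of jobs that use each other's results. The dependencies can often be read from the program, whereas the running times depend on the data and are hard to predict. If results move between machines for free, this uncertainty is almost harmless: Graham's list scheduling~\cite{Graham} never looks at an execution time and is within a factor of $2$ of optimal. A \emph{communication delay} changes the situation. Short dependent jobs should now share a machine, to avoid paying the delay repeatedly, while long jobs should be spread out. A scheduler that cannot tell short jobs from long ones appears to lack the very information needed to form these groups.

Kawase, Makino, Phan, and Sumita~\cite{KMPS} studied this conflict for independent jobs. In their \emph{unknown execution time scheduling (UETS)} problem, jobs are handed to machines in batches, and each batch incurs a setup time. In this paper, we allow arbitrary precedence constraints and consider a uniform delay~$c$. We call the resulting problem \emph{cUETS}. It is the non-clairvoyant version of the problem $\mathrm{P}\,|\,\mathrm{prec},c\,|\,C_{\max}$ of Rayward-Smith~\cite{RS} and Papadimitriou and Yannakakis~\cite{PY}.

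We distinguish two scenarios, according to whether a job may be \emph{duplicated} on several machines, and two ways of assigning work. In the \emph{direct} setting, a job can be started on any idle machine that has its inputs. In the more restrictive \emph{batch} setting, a machine receives a list of jobs and spends a setup time $c$ before running it. Without precedence constraints or duplication, the batch setting is essentially preemptive UETS with constant setup times.

An online algorithm is \emph{$\rho$-competitive} if, on every instance, its expected makespan is at most $\rho$ times the best makespan achievable with the execution times known. The instance is fixed before the algorithm makes any random choices. We ask whether $\rho$ can be polylogarithmic for every partial order.

\subsection{Our results}
We answer this question affirmatively in all four settings. Table~\ref{tab:results} lists the bounds. Let $p(J)$ be the total execution time, let $m$ be the number of machines, and let $\Tinf$ be the optimal offline makespan with unlimited machines and duplication. Makespans include an initial delay $c$ for distributing the input.

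Without duplication, we give a deterministic algorithm for the direct setting whose makespan is at most
\[
\frac{p(J)}{m}+\O(\log^2 n)\cdot\Tinf
\]
(Theorem~\ref{thm:direct}). This is an analogue of Graham's bound in which $\Tinf$ replaces the length of a longest chain. The competitive ratio is $\O(\log^2 n)$, with or without the initial delay (Remark~\ref{rem:classical}). In terms of $n$, this equals the ratio that Davies et al.~\cite{DKRTZ} obtain offline by randomized rounding of a Sherali--Adams relaxation. Our algorithm is combinatorial. It also shows that duplication improves the optimal makespan by a factor of at most $\O(\log^2 n)$ (Corollary~\ref{cor:gap}), which sharpens the bound $\O(\log^2 n\log m)$ of Maiti et al.~\cite{MRSSV}. A variant for the batch setting is $\O(\log^3 n/\log\log n)$-competitive (Theorem~\ref{thm:batch}). We prove a lower bound of $\Omega(\log n)$ (Theorem~\ref{thm:nodup-hard}), so a gap remains in these two settings.

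With duplication, our bounds are tight. We show that it suffices for each idle machine to go through the relevant jobs in an independent random order, recomputing missing predecessors on the way. This algorithm works in the batch setting and is $\O(\log n/\log\log n)$-competitive (Theorem~\ref{thm:dup}). No randomized algorithm does better, even in the direct setting and with unlimited computation (Theorem~\ref{thm:dup-hard}).

As a function of $m$ alone, the optimal ratio is $\Theta(m)$ in all four settings (Lemma~\ref{lem:opt} and Theorem~\ref{thm:dup-hard}). All our algorithms make each decision in polynomial time.

\begin{table}[t]
\centering
\caption{Competitive ratios for cUETS with $n$ jobs. The upper bounds without duplication are deterministic. All lower bounds hold for randomized algorithms.}
\label{tab:results}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|cc}
\toprule
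 & direct & batch\\
\midrule
\multirow{2}{*}{without duplication}
 & $\O(\log^2 n)$ (Thm.~\ref{thm:direct})
 & $\O\big(\frac{\log^3 n}{\log\log n}\big)$ (Thm.~\ref{thm:batch})\\
 & $\Omega(\log n)$ (Thm.~\ref{thm:nodup-hard})
 & $\Omega(\log n)$ (Thm.~\ref{thm:nodup-hard})\\\hline
with duplication
 & $\Theta\big(\frac{\log n}{\log\log n}\big)$ (Thms.~\ref{thm:dup} and \ref{thm:dup-hard})
 & $\Theta\big(\frac{\log n}{\log\log n}\big)$ (Thms.~\ref{thm:dup} and \ref{thm:dup-hard})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
Non-clairvoyant scheduling was developed by Motwani et al.~\cite{MPT} and Shmoys et al.~\cite{SWW}. Garg et al.~\cite{GGKS} treated min-sum objectives with precedence constraints and no delay. Goko et al.~\cite{Goko} combined unknown execution times with metric setup times. Kawase et al.~\cite{KMPS} allowed any monotone subadditive setup function and showed, among other results, that the deterministic ratio with batch preemption is $\Theta(\log n/\log\log n)$. Their setup functions are more general than ours, but their jobs are independent.

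The approximability of scheduling with communication delay appears among the ten open problems of Schuurman and Woeginger~\cite{SW}. With duplication, Papadimitriou and Yannakakis~\cite{PY} gave a $2$-approximation for unlimited machines. Lep\`ere and Rapine~\cite{LR} gave an asymptotic $\O(\log c/\log\log c)$-approximation for unit jobs on $m$ machines. Maiti et al.~\cite{MRSSV} extended this to general sizes and, with an extra factor $\O(\log m)$, to related machines. Without duplication, Davies et al.~\cite{DKRTZ} gave an $\O(\log c\cdot\log m)$-approximation for integer data, and an $\O(\log^2 n)$-approximation. These results assume known execution times. Their bounds can be smaller than ours when $c$ or $m$ is small.

For unknown execution times, the only general guarantee we are aware of is the ratio $c+2$ of list scheduling for positive integer data (see~\cite{DKRTZ}). Gast et al.~\cite{GKTW} analyzed work stealing with latency for independent tasks. Deng et al.~\cite{DKM} considered distributed scheduling in which the precedence graph itself is revealed during execution, and proved a lower bound of $\Omega(c/\log c)$ for trees. In our model, the graph is known.

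We build on several ideas from these papers. Our phases adapt to unknown execution times the decomposition in~\cite{LR} into parts whose jobs have few predecessors. Running widely shared jobs first is related to the removal of duplication in~\cite{MRSSV}, and clusters of small diameter are central in~\cite{DKRTZ}. The redistribution step in Theorem~\ref{thm:batch} comes from~\cite{KMPS}. The main new ingredients are a clustering in which \emph{failing} to finish a cluster also yields progress (Lemma~\ref{lem:cluster}) and a renewal argument for random orders (Lemma~\ref{lem:growth}).

\section{Preliminaries}
Logarithms have base $2$ unless stated otherwise. An instance consists of a set $J$ of $n\ge2$ jobs, a partial order $\prec$ on $J$, a number $m$ of identical machines, a delay $c>0$, and execution times $p_v\ge0$. If $u\prec v$, then $u$ is a \emph{predecessor} of $v$ and $v$ is a \emph{successor} of $u$. We write $\down v=\{u: u\preceq v\}$ and $p(X)=\sum_{v\in X}p_v$, and we set $a^+=\max\{a,0\}$. We fix a topological order of $J$.

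A schedule runs \emph{copies} of jobs. A copy of $v$ occupies one machine for $p_v$ consecutive time units. It may start on machine $i$ at time $t$ only if $t\ge c$ and, for every $u\prec v$, a copy of $u$ has finished either on $i$ by time $t$ or on some machine by time $t-c$. A job is \emph{completed} once one of its copies has finished. The makespan is the first time at which every job is completed. \emph{Without duplication}, each job has exactly one copy, which cannot be interrupted. \emph{With duplication}, a job may have several copies, and a running copy may be aborted, in which case its work is lost.

An online algorithm knows $J$, $\prec$, $m$, and $c$, and it observes completions as they occur. In the \emph{direct} setting, it is subject only to the rules above. In the \emph{batch} setting, it can give work to an idle machine only as a list of jobs. Every predecessor of a listed job must be completed already or appear earlier in the list. The machine spends time $c$ on setup and then runs the list without gaps. The algorithm may cancel the unstarted part of a list at any time. The setup allows all earlier results to arrive, so every batch algorithm is also a direct algorithm.

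Let $\OPT$ be the minimum makespan of a direct schedule with duplication on $m$ machines, and let $\Tinf$ be the same quantity for unlimited machines. Our upper bounds compare against $\OPT$. Our lower bounds compare against offline batch schedules without duplication. Hence the results also hold if each setting is compared with its own offline optimum.

\begin{lemma}\label{lem:opt}
We have $\OPT\ge\max\{\Tinf,\ c+p(J)/m\}$. In particular, running $J$ as one batch on one machine is $m$-competitive.
\end{lemma}
\begin{proof}
Additional machines cannot increase the optimum. Moreover, at least $p(J)$ units of work must be done on $m$ machines after time $c$. The single batch finishes at time $c+p(J)\le m\cdot\OPT$.
\end{proof}

\subsection{Reduction to phases}
The \emph{first copy} of a job is the one that starts earliest, with ties broken by machine index. Our algorithms never abort a first copy. The \emph{progress} $x_v(t)\in[0,p_v]$ is the time for which the first copy of $v$ has run by time $t$. No other copy of $v$ has run for longer.

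Our algorithms work in consecutive \emph{phases}. At time $t$ of a phase that began at $t_0$, we call a job $v$ \emph{open} if it is not completed and
\begin{equation}\label{eq:open}
\sum_{u\in\down v}\bigl(x_u(t)-x_u(t_0)\bigr)<c.
\end{equation}
An online algorithm can evaluate this condition. \emph{A phase may end only when no job is open.} Thus, each phase either completes $v$ or makes $c$ units of progress on $\down v$.

We form lists of jobs only at \emph{checkpoints}. A checkpoint is the end of a period of length $c$, inside the current phase, during which no copy starts. The following facts are immediate from the definitions.
\begin{itemize}
\item[(P1)] Within a phase, the set of open jobs only shrinks.
\item[(P2)] Every uncompleted predecessor of an open job is open.
\item[(P3)] At a checkpoint $t$, every running first copy has run throughout $[t-c,t]$. Consequently, no open job has been started.
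\end{itemize}

The next lemma shows that each phase keeps up with $c$ time units of any offline schedule.

\begin{lemma}\label{lem:phases}
Suppose that some schedule, with duplication and any number of machines, completes a job at time $C$. Then any algorithm working in phases completes this job within $\lfloor C/c\rfloor$ phases. In particular, $\lfloor\Tinf/c\rfloor$ phases suffice to complete all jobs.
\end{lemma}
\begin{proof}
Let $s_v$ be the earliest start of a copy of $v$ in the given schedule, from which we delete all aborted copies. We prove by induction on $k$ that, after $k$ phases,
\begin{equation}\label{eq:invariant}
\text{every uncompleted job $v$ satisfies }x_v\ge(k+1)c-s_v.
\end{equation}
This holds for $k=0$ because $s_v\ge c$.

Let $k\ge1$, and let $v$ be uncompleted at the end of phase $k$. We may assume that $s_v<(k+1)c$. Write $x$ and $x'$ for the progress at the beginning and the end of the phase. Consider a predecessor $u$ of $v$ that is uncompleted at the beginning. By induction, $p_u\ge x_u\ge kc-s_u$, and hence $s_u+p_u+c>s_v$. In the given schedule, the result of $u$ therefore cannot arrive from another machine by time $s_v$. Thus, the machine that starts $v$ at $s_v$ also runs $u$, in an interval $[a_u,a_u+p_u]$ with $a_u\ge s_u$ and $a_u+p_u\le s_v$. We have
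\[
p_u-x_u\le\min\{p_u,\ a_u+p_u-kc\},
\]
and the right-hand side is the length of the part of this interval after time $kc$. Intervals of different predecessors do not overlap. Hence $\sum_{u\prec v}(p_u-x_u)\le(s_v-kc)^+$.

Since $v$ is neither completed nor open at the end of the phase, it follows that $x'_v-x_v\ge c-(s_v-kc)^+$. The induction hypothesis gives $x_v\ge(kc-s_v)^+$. Adding these inequalities proves~\eqref{eq:invariant}.

Finally, let $C=s_v+p_v$ and $k=\lfloor C/c\rfloor$. Then $(k+1)c-s_v>p_v$, so $v$ is completed after $k$ phases.
\end{proof}

It remains to implement a phase in time $c\cdot\mathrm{polylog}(n)$, apart from periods in which many machines make progress.

\section{Scheduling without Duplication}
In this section, every job is run exactly once. Jobs that are started together on different machines therefore cannot share an uncompleted predecessor.

\subsection{Algorithms}
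We group jobs whose sets of open successors are nearly equal. If a machine finishes such a group quickly, we have made progress. If it does not, then its work counts in~\eqref{eq:open} for most of the common successors, and they cease to be open. Either outcome is useful, so we need not know which one will occur.

To find the groups, we compare successor sets on a small sample. The following lemma is a standard $\varepsilon$-net argument~\cite{HW}, derandomized by conditional expectations~\cite{Raghavan}. Let $L=\lceil2\log n\rceil+1$.

\begin{lemma}\label{lem:sample}
Let $U\subseteq J$ and $d\ge1$. For each $u\in U$, let $D(u)\subseteq U$ have size at most $d$. We can compute, deterministically and in polynomial time, a set $S\subseteq U$ such that for all $u,u'\in U$,
\begin{itemize}
\item[(i)] $|D(u)\cap S|<7L$, and
\item[(ii)] if $D(u)\cap S=D(u')\cap S$, then $|D(u)\setminus D(u')|<d/4$.
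\end{itemize}
\end{lemma}
\begin{proof}
If $d\le4L$, take $S=U$. Otherwise, include each element in $S$ independently with probability $\pi=4L/d$. Call an ordered pair $(u,u')$ \emph{missed} if $D(u)\setminus D(u')$ has at least $d/4$ elements and is disjoint from $S$. This has probability at most $(1-\pi)^{d/4}\le2^{-L}$. In addition, $\E[2^{|D(u)\cap S|}]\le(1+\pi)^d\le e^{4L}\le2^{6L}$. Therefore,
\[
Z=(\text{number of missed pairs})+\sum_{u\in U}2^{|D(u)\cap S|-7L}
\]
satisfies $\E[Z]\le(n(n-1)+n)2^{-L}<1$. Any outcome with $Z<1$ satisfies (i) and (ii). After some elements have been decided, the conditional expectation of each term of $Z$ is an explicit product. We can thus decide the elements one at a time without increasing the conditional expectation of $Z$.
\end{proof}

A phase consists of \emph{stages}, one for each $d=2^{\lceil\log n\rceil},\dots,4,2,1$, in this order. At the beginning of stage $d$, let $U$ be the set of open jobs, and put $D(u)=\{v\in U: u\preceq v\}$ for $u\in U$. We will maintain $|D(u)|\le d$, so we can compute $S$ by Lemma~\ref{lem:sample}. The sets $U$, $D(u)$, and $S$ stay fixed during the stage.

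A \emph{cluster} is a maximal set of jobs $u\in U$ with the same set $D(u)\cap S$. Its \emph{level} is $|D(u)\cap S|$. At any moment of the stage, an open job $u$ is \emph{active} if more than $d/2$ jobs of $D(u)$ are still open. A cluster is \emph{pending} if it contains an active job. By (P1), a job that is not active cannot become active later in the stage.

\begin{lemma}\label{lem:cluster}
The following statements hold at every moment of a stage.
\begin{itemize}
\item[(a)] Suppose that no cluster of level greater than $\ell$ is pending. If $u$ is an active job in a cluster of level $\ell$, then all uncompleted predecessors of $u$ are active and belong to the same cluster.
\item[(b)] If the jobs of a cluster have made total progress at least $2c$ during the stage, then the cluster is not pending.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), let $u'\prec u$ be uncompleted. It is open by (P2), and it is active because $D(u')\supseteq D(u)$. Its cluster therefore has level at most $\ell$. Since $D(u')\cap S$ contains $D(u)\cap S$, which has size $\ell$, the two sets are equal.

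For (b), let $X$ be the cluster, and let $y_{u'}$ be the progress of $u'\in X$ during the stage. Put $Y=\sum_{u'\in X}y_{u'}\ge2c$. Fix $u\in X$, and let $N\subseteq D(u)$ consist of the jobs that are still open. For each $v\in N$, condition~\eqref{eq:open} gives
\[
\sum_{u'\in X:\ v\in D(u')}y_{u'}<c\le \frac Y2,
\qquad\text{and hence}\qquad
\sum_{u'\in X:\ v\notin D(u')}y_{u'}>\frac Y2.
\]
Summing over $v\in N$ and applying Lemma~\ref{lem:sample}(ii), we obtain
\[
|N|\cdot\frac Y2\le\sum_{u'\in X}y_{u'}\,|D(u)\setminus D(u')|<Y\cdot\frac d4.
\]
Thus $|N|<d/2$, and $u$ is not active.
\end{proof}

Algorithm~\ref{alg:direct} handles the levels in decreasing order and applies list scheduling to the clusters of each level.

\begin{algorithm}[ht]
\While{some job is uncompleted}{
  Begin a phase and wait for time $c$\;
  \For(\tcp*[h]{stage $d$}){$d\ot2^{\lceil\log n\rceil},\dots,4,2,1$}{
    Compute $U$, the sets $D(u)$, the sample $S$, and the clusters\;
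    \For{$\ell\ot7L-1,7L-2,\dots,0$}{
      For each pending cluster of level $\ell$, list its active jobs in topological order\;\label{line:first}
      Wait for time $c$\;\label{line:delay}
      Hand out the lists one by one, each as soon as some machine is idle. The machine runs its list without gaps, but starts no job more than $2c$ after receiving it\;\label{line:list}
      After handing out the last list, wait for time $3c$\;\label{line:last}
    }
  }
}
\caption{$\O(\log^2 n)$-competitive algorithm for direct cUETS without duplication}\label{alg:direct}
\end{algorithm}

\begin{theorem}\label{thm:direct}
Algorithm~\ref{alg:direct} produces a feasible schedule without duplication whose makespan is at most $p(J)/m+\O(\log^2 n)\cdot\Tinf$. In particular, it is $\O(\log^2 n)$-competitive in the direct setting.
\end{theorem}
\begin{proof}
Consider a stage $d$ that begins at a checkpoint with $|D(u)|\le d$ for all $u\in U$. We show by induction that the iteration for level $\ell$ begins at a checkpoint at which no cluster of higher level is pending. For $\ell=7L-1$, this follows from Lemma~\ref{lem:sample}(i).

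The lists formed at line~\ref{line:first} are disjoint, and their jobs are unstarted by (P3). By Lemma~\ref{lem:cluster}(a), each predecessor of a listed job is either completed or earlier in the same list. After line~\ref{line:delay}, the results of the completed predecessors are available everywhere. Hence all starts at line~\ref{line:list} are feasible, and no job is run twice.

No job starts during the last $c$ time units of line~\ref{line:last}, so the iteration ends at a checkpoint. Consider one of its lists. If all the listed jobs were started, none of them is open, by (P3). Otherwise, the machine worked on this cluster for at least $2c$, and Lemma~\ref{lem:cluster}(b) applies. In both cases the cluster is no longer pending. This completes the induction.

At the end of the stage no job is active, so every open job $u$ has at most $d/2$ open jobs $v\succeq u$. This is the condition required by the next stage, and it holds trivially for the first stage. Since $u\succeq u$, no job is open after stage $1$. The algorithm therefore works in phases, and Lemma~\ref{lem:phases} bounds their number by $\Tinf/c$.

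Time passes at line~\ref{line:list} only while all $m$ machines are running jobs. Over the whole execution, this takes at most $p(J)/m$. All other waiting takes at most $c+4c\cdot7L(\lceil\log n\rceil+1)$ per phase. Hence the makespan is at most
\[
\frac{p(J)}m+\bigl(1+28L(\lceil\log n\rceil+1)\bigr)\Tinf.
\]
Lemma~\ref{lem:opt} gives the competitive ratio.
\end{proof}

Since $\OPT$ allows duplication, Theorem~\ref{thm:direct} has the following offline consequence.

\begin{corollary}\label{cor:gap}
Forbidding duplication increases the optimal makespan by a factor of at most $\O(\log^2 n)$.
\end{corollary}

\begin{remark}\label{rem:classical}
The initial delay is not needed for this competitive ratio. Suppose that jobs may start at time $0$, and let $\OPT_0$ be the optimum without duplication. First apply list scheduling to the connected components of the precedence graph, running each component on one machine and starting no job after time $2c$. At time $2c$, switch to Algorithm~\ref{alg:direct}.

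If $\OPT_0<c$, an optimal schedule keeps each component on one machine. The first step then finishes all jobs by time $2\,\OPT_0$. Otherwise, $\Tinf\le\OPT_0+c\le2\,\OPT_0$. The proofs of Lemma~\ref{lem:phases} and Theorem~\ref{thm:direct} allow jobs to be started before the first phase. Hence the makespan is at most $2c+p(J)/m+\O(\log^2 n)\cdot\Tinf=\O(\log^2 n)\cdot\OPT_0$.
\end{remark}

\begin{remark}
If $m\ge n$, line~\ref{line:list} takes no time, and each phase lasts $\O(c\log^2 n)$. By Lemma~\ref{lem:phases}, every job is then completed within $\O(\log^2 n)$ times its completion time in any schedule. The same ratio therefore holds for total weighted completion time and for every monotone norm of the completion times.
\end{remark}

In the batch setting, line~\ref{line:list} would incur a setup for every cluster. We avoid this by putting several clusters in a batch and repeatedly redistributing the unfinished ones, as Kawase et al.~\cite{KMPS} do for independent jobs.

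\begin{theorem}\label{thm:batch}
There is a deterministic $\O(\log^3 n/\log\log n)$-competitive algorithm for batch cUETS without duplication.
\end{theorem}
\begin{proof}
Replace lines~\ref{line:first}--\ref{line:last} of Algorithm~\ref{alg:direct} by the following \emph{round}, repeated while a cluster of level $\ell$ is pending. At the current time $t$, distribute the $K$ pending clusters of level $\ell$ as evenly as possible among the $f$ idle machines. If $f=0$, assign nothing. Each machine receives the concatenation of the topologically ordered lists of active jobs of its clusters. It finishes its setup at $t+c$ and starts no job after $t+3c$. The round ends at $t+4c$.

Every round begins and ends at a checkpoint. As before, (P3) and Lemma~\ref{lem:cluster}(a) show that the batches are valid and that no job is run twice. The argument for stages and phases is unchanged.

Call a machine \emph{late} if it does not start all the jobs of its batch. A late machine works throughout $[t+c,t+3c]$. The clusters of any other machine cease to be pending. Let $q=\max\{2,\log n\}$, and consider three kinds of rounds.

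First, suppose that $f<m/2$. By (P3), more than $m/2$ machines work throughout $[t-c,t]$. These intervals are disjoint for different rounds, so there are at most $2p(J)/(mc)$ such rounds.

Second, suppose that at least $m/(4q)$ machines are late. The round then performs at least $mc/(2q)$ units of work. There are at most $2q\,p(J)/(mc)$ such rounds.

Finally, consider any other round. If $K\le f$, each batch contains only one cluster, and none remains pending by Lemma~\ref{lem:cluster}(b). If $K>f$, the number of clusters that remain pending is at most
\[
\frac m{4q}\left\lceil\frac Kf\right\rceil\le\frac m{4q}\cdot\frac{2K}f\le\frac Kq.
\]
Hence each level has at most $1+\log_q n$ rounds of this kind.

There are at most $\Tinf/c$ phases, each with $\O(\log^2 n)$ levels in total. The makespan is thus
\[
\O\left(q\cdot\frac{p(J)}m+(1+\log_q n)\log^2 n\cdot\Tinf\right)
=\O\left(\frac{\log^3 n}{\log\log n}\right)\cdot\OPT.\qedhere
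\]
\end{proof}

\subsection{Lower bounds}
For our lower bounds, we fix the partial order and choose the execution times at random. By averaging over the random choices of an algorithm, it suffices to bound the expected makespan of each deterministic algorithm. Instances can be padded to any larger number of jobs with isolated jobs of execution time $0$.

\begin{theorem}\label{thm:nodup-hard}
Every randomized algorithm for cUETS without duplication has competitive ratio $\Omega(\log n)$, even in the direct setting and for binary trees.
\end{theorem}
\begin{proof}
Let $m=h$, and let the jobs form a complete binary tree of depth $h$ in which each job precedes its children. Then $n=2^{h+1}-1$. Choose a uniformly random path $v_0,\dots,v_h$ from the root to a leaf. The siblings of $v_1,\dots,v_h$ have execution time $c$, and all other jobs have execution time $0$. An offline schedule first runs the path as one batch. It then gives each sibling, together with its subtree, to a separate machine. Its makespan is $3c$.

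Fix a deterministic algorithm, and let $C_k$ be the time at which it completes $v_k$. Condition on $v_0,\dots,v_k$ for some $k<h$. Until a child of $v_k$ is started, the execution does not depend on the rest of the path. Before time $C_k+c$, only the machine that ran $v_k$ can start such a child. If it starts none, then $C_{k+1}\ge C_k+c$. Otherwise, the first child it starts has execution time $c$ with probability $1/2$. In that event the machine is occupied until at least $C_k+c$, so again $C_{k+1}\ge C_k+c$.

Since $C_{k+1}\ge C_k$ always holds, we get $\E[C_h]\ge hc/2$. The competitive ratio is at least $h/6=\Omega(\log n)$.
\end{proof}

\section{Scheduling with Duplication}
We now allow a job to be run on several machines, and we determine the optimal randomized ratio up to a constant factor.

\subsection{Algorithms}
Algorithm~\ref{alg:dup} makes no attempt to keep the batches disjoint. Each idle machine takes the open jobs in its own random order and runs each one after its missing predecessors.

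The intuition is as follows. If the machines mostly do different work, the round is efficient. If they mostly repeat each other's work, then one more random machine would have found little new work to do. In that case the round has removed most of the work at the beginning of a typical random order, and the next round advances much further along such an order. The latter can happen only a few times per phase.

\begin{algorithm}[ht]
\While{some job is uncompleted}{
  Begin a phase and wait for time $c$\;
  \While(\tcp*[h]{one round}){some job is open}{
    Let $t$ be the current time and $U$ the set of open jobs\;
    Abort every running copy that is not a first copy\;
    \ForEach{idle machine, independently}{
      Draw a uniformly random order of $U$ and start with an empty list\;
      For each $v$ in this order, append the unlisted jobs of $\down v\cap U$ in topological order\;
      Assign the list as a batch, in which no job is started after time $t+5c$\;
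    }
    Wait until time $t+6c$\;
  }
}
\caption{$\O\big(\frac{\log n}{\log\log n}\big)$-competitive algorithm for batch cUETS with duplication}\label{alg:dup}
\end{algorithm}

The batches are valid by (P2), and every round begins and ends at a checkpoint. In particular, the jobs of $U$ are unstarted when the round begins. After its setup, a machine has $4c$ time units in which to start jobs.

We first define a potential. Let $\omega=(v_1,v_2,\dots)$ be a sequence of independent uniform elements of $J$. The first occurrences of the jobs of $U$ in $\omega$ form a uniformly random order of $U$. We may therefore assume that each machine builds its list from such a sequence. For $U,R\subseteq J$, define
\[
w_U(R)=p\Big(\bigcup_{v\in R\cap U}(\down v\cap U)\Big),\qquad
\tau_U(\omega)=\min\bigl\{k: w_U(\{v_1,\dots,v_k\})\ge2c\bigr\},\qquad
b(U)=\E[\tau_U].
\]
The function $w_U(R)$ is monotone in both $U$ and $R$, and it is subadditive in $R$. Hence $b(U)$ does not decrease when $U$ shrinks. If $p(U)<2c$, then $b(U)=\infty$. Otherwise, $\tau_U$ is at most the number of draws needed to see every job, and so
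\begin{equation}\label{eq:range}
1\le b(U)\le n\left(1+\frac12+\dots+\frac1n\right)\le n^2.
\end{equation}
The potential $b(U)$ depends on the execution times, but only the analysis uses it.

Fix a round with open set $U$. For $u\in U$, let $y_u(\omega)$ be the time spent on $u$ during the first $4c$ time units of running the list built from $\omega$. Let $x'_u$ be the actual progress of $u$ at the end of the round, and let $U'\subseteq U$ be the open set at that time. Define
\[
F(\omega)=\sum_{u\in U}\bigl(y_u(\omega)-x'_u\bigr)^+
\qquad\text{and}\qquad
\varphi=\E_\omega[F(\omega)],
\]
where $\omega$ is a fresh sequence and the outcome of the round is held fixed. Thus $\varphi$ is the expected new work that one more machine would have contributed.

\begin{lemma}\label{lem:growth}
For every outcome of the round with $b(U')<\infty$, we have $\varphi>0$ and
\[
b(U')\ge\left(\frac c\varphi-1\right)b(U).
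\]
\end{lemma}
\begin{proof}
Note that $b(U)\le b(U')<\infty$. We first claim that, for $\tau=\tau_U(\omega)$,
\begin{equation}\label{eq:block}
\min\bigl\{2c,\ w_{U'}(\{v_1,\dots,v_\tau\})\bigr\}\le2F(\omega).
\end{equation}
This is clear if $F(\omega)\ge c$, so assume that $F(\omega)<c$. The jobs listed on account of $v_1,\dots,v_{\tau-1}$ have total execution time less than $2c$. Each of them therefore satisfies $y_u(\omega)=p_u$.

Suppose that $v_\tau\in U'$. The jobs of $U$ were unstarted when the round began, so~\eqref{eq:open} gives $\sum_{u\in\down v_\tau\cap U}x'_u<c$. It follows that
\[
\sum_{u\in\down v_\tau\cap U}y_u(\omega)<c+F(\omega)<2c.
\]
The jobs listed on account of $v_1,\dots,v_\tau$ form a prefix of the list, and their values $y_u(\omega)$ sum to less than $4c$. Hence all of them satisfy $y_u(\omega)=p_u$.

Whether or not $v_\tau\in U'$, we conclude that every job $u$ counted in $w_{U'}(\{v_1,\dots,v_\tau\})$ satisfies $y_u(\omega)=p_u$. Such a job belongs to $U'$, so $x'_u=0$ by (P3). Its whole execution time is therefore counted in $F(\omega)$. This proves~\eqref{eq:block}.

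Now cut $\omega$ into consecutive \emph{blocks}. The first block has length $\tau_U(\omega)$, and each later block is defined in the same way from the remaining sequence. The blocks are independent and identically distributed, with mean length $b(U)$. Let $R_i$ be the set of jobs drawn in block $i$, and put $Y_i=\min\{2c,w_{U'}(R_i)\}$. By~\eqref{eq:block}, we have $\E[Y_i]\le2\varphi$.

Let $N$ be the index of the block containing position $\tau_{U'}(\omega)$. It is a stopping time for the sequence of blocks, and $\E[N]\le b(U')<\infty$. Subadditivity of $w_{U'}$ gives $Y_1+\dots+Y_N\ge2c$. By Wald's identity, $2c\le2\varphi\,\E[N]$. Thus $\varphi>0$ and $\E[N]\ge c/\varphi$.

Again by Wald's identity, the first $N$ blocks have expected total length $\E[N]\cdot b(U)$. Let $\omega'$ be the part of $\omega$ strictly after position $\tau_{U'}(\omega)$. It has the same distribution as $\omega$. Since $w_U$ is monotone, block $N$ contains at most $\tau_U(\omega')$ elements of $\omega'$. Therefore,
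\[
\E[N]\cdot b(U)\le b(U')+b(U),
\]
which proves the lemma.
\end{proof}

Next, we relate $\varphi$ to the progress $G=\sum_{u\in U}x'_u$ made on the jobs of $U$ during the round.

\begin{lemma}\label{lem:extra}
Condition on the history before a round, and suppose that $f\ge1$ machines receive batches. Then $\E[\varphi]\le\E[G]/f$.
\end{lemma}
\begin{proof}
Let $\omega_1,\dots,\omega_f$ be the sequences used by these machines, and let $\omega_{f+1}$ be a fresh sequence. With an empty maximum taken to be $0$, put
\[
\delta_k=\E\bigg[\sum_{u\in U}\Bigl(y_u(\omega_k)-\max_{i<k}y_u(\omega_i)\Bigr)^+\bigg].
\]
The sequences are independent and identically distributed, so $\delta_1\ge\dots\ge\delta_{f+1}$. Moreover, $x'_u\ge\max_{i\le f}y_u(\omega_i)$ for every $u\in U$. Consequently,
\[
\E[\varphi]\le\delta_{f+1}\le\frac1f\sum_{k=1}^f\delta_k
=\frac1f\,\E\bigg[\sum_{u\in U}\max_{i\le f}y_u(\omega_i)\bigg]\le\frac{\E[G]}f.\qedhere
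\]
\end{proof}

\begin{theorem}\label{thm:dup}
For every $q\ge2$, the expected makespan of Algorithm~\ref{alg:dup} is at most
\[
(48q+12)\cdot\frac{p(J)}m+(24\log_q n+25)\cdot\Tinf.
\]
In particular, the algorithm is $\O(\log n/\log\log n)$-competitive in both the batch and the direct setting.
\end{theorem}
\begin{proof}
We classify each round by the history before it. Let $t$ be its starting time and $f$ the number of machines that receive batches. The round is \emph{crowded} if $f<m/2$. Otherwise, it is \emph{productive} if the conditional expectation of $G$ is at least $mc/(8q)$, and \emph{ordinary} if not.

In a crowded round, more than $m/2$ machines are running first copies at time $t$. By (P3), they make total progress at least $mc/2$ during $[t-c,t]$. The total progress of all jobs is at most $p(J)$, so there are at most $2p(J)/(mc)$ crowded rounds.

The sum of $G$ over all rounds is also at most $p(J)$. Hence the expected number of productive rounds is at most $8q\,p(J)/(mc)$.

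Call an ordinary round \emph{successful} if $b(U)=\infty$ or $b(U')\ge q\cdot b(U)$. In an ordinary round, Lemma~\ref{lem:extra} gives $\E[\varphi]\le c/(4q)$. By Markov's inequality, $\varphi\le c/(2q)$ with conditional probability at least $1/2$. In this event the round is successful, by Lemma~\ref{lem:growth} and $2q-1\ge q$. The expected number of ordinary rounds is therefore at most twice the expected number of successful rounds.

Within a phase, $b(U)$ never decreases. By~\eqref{eq:range}, at most $2\log_q n+1$ successful rounds of the phase begin with $b(U)<\infty$. If an ordinary round begins with $b(U)=\infty$, then $p(U)<2c$ and $f\ge1$, so all of $U$ is completed and the phase ends. Thus each phase has at most $2\log_q n+2$ successful rounds. By Lemma~\ref{lem:phases}, the expected total number of ordinary rounds is at most $(4\log_q n+4)\Tinf/c$.

Each round takes time $6c$, and each phase has one additional wait of length $c$. The expected makespan is at most
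\[
6c\left((8q+2)\frac{p(J)}{mc}+(4\log_q n+4)\frac{\Tinf}c\right)+\Tinf,
\]
which is the stated bound. The competitive ratio follows from Lemma~\ref{lem:opt} with $q=\max\{2,\sqrt{\log n}\}$.
\end{proof}

\subsection{Lower bounds}
The instance in Theorem~\ref{thm:nodup-hard} is easy with duplication, because every machine can recompute the known part of the path. To prevent such a search, we make each step of the path depend on a hidden \emph{subset} of jobs. Recomputing the correct subset is cheap, but the machines together cannot try most of the subsets within time $c$.

\begin{theorem}\label{thm:dup-hard}
Every randomized algorithm for cUETS has competitive ratio $\Omega(\log n/\log\log n)$ as a function of $n$, and $\Omega(m)$ as a function of $m$. This holds even in the direct setting with duplication.
\end{theorem}
\begin{proof}
Let $h,r\ge2$ and $m>h$ be integers such that
\begin{equation}\label{eq:parameters}
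m\cdot(h/m)^r\le1/2.
\end{equation}
There are two kinds of jobs, \emph{gates} and \emph{workers}. We start with one gate $g_0$ of depth $0$. Every gate $g$ of depth $k<h$ has $mr$ workers of its own as immediate successors. For each set of $r$ of these workers, we create a gate of depth $k+1$ whose immediate predecessors are exactly that set. We call these gates the \emph{children} of $g$. The number of jobs satisfies
\[
n\le(mr+1)\sum_{k=0}^h\binom{mr}{r}^k\le(mr)^{rh+1}.
\]
For $k=0,\dots,h-1$, choose $g_{k+1}$ uniformly among the children of $g_k$. The workers of $g_0,\dots,g_{h-1}$ have execution time $c/(hr)$. All other jobs have execution time $0$.

An offline schedule proceeds in three steps, without duplication. First, it runs $\down g_h$ as one batch. This batch contains $hr$ workers and finishes at time $2c$. Second, it distributes the remaining workers of $g_0,\dots,g_{h-1}$ so that each machine receives at most $r$ workers of each gate. These batches finish by time $4c$. Third, it runs all remaining jobs, which have execution time $0$, as one batch. The makespan is at most $5c$.

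Fix a deterministic online algorithm, and let $C_k$ be the time at which it first completes $g_k$. Condition on $g_0,\dots,g_k$ for some $k<h$. Consider the \emph{reference instance} in which the workers of $g_0,\dots,g_k$ have execution time $c/(hr)$ and all other jobs have execution time $0$. It differs from the actual instance only on successors of $g_{k+1}$. The executions on the two instances therefore agree up to and including the first completion of $g_{k+1}$. In particular, they have the same value of $C_k$.

Let $\Gamma$ be the set of children of $g_k$ that are completed before time $C_k+c$ in the reference instance. No worker of $g_k$ starts before $C_k$, so no result of such a worker reaches another machine before $C_k+c$. A machine that completes a child of $g_k$ before this time must have run all $r$ of the required workers itself. Each machine can finish at most $hr$ workers of $g_k$ in the available time. By~\eqref{eq:parameters},
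\[
|\Gamma|\le m\binom{hr}{r}\le m\left(\frac hm\right)^r\binom{mr}{r}\le\frac12\binom{mr}{r}.
\]
The set $\Gamma$ does not depend on $g_{k+1}$. With probability at least $1/2$, we thus have $g_{k+1}\notin\Gamma$, and then $C_{k+1}\ge C_k+c$. Since $C_{k+1}\ge C_k$ always holds, $\E[C_h]\ge hc/2$. The competitive ratio is at least $h/10$.

It remains to choose the parameters. With $r=2$ and $m=2h^2$, condition~\eqref{eq:parameters} holds and $\log n=\O(h\log h)$. This gives the bound $\Omega(\log n/\log\log n)$. For any $m\ge4$, the choice $h=\lfloor m/2\rfloor$ and $r=\lceil\log m\rceil+1$ also satisfies~\eqref{eq:parameters}. This gives the bound $\Omega(m)$.
\end{proof}

\section{Conclusion and Discussion}
We have shown that the precedence graph alone is enough to schedule within a polylogarithmic factor of optimal under a uniform communication delay. With duplication, the optimal randomized ratio is $\Theta(\log n/\log\log n)$. Without duplication, a deterministic algorithm attains $\O(\log^2 n)$ in the direct setting.

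We have not closed the gap between $\Omega(\log n)$ and $\O(\log^2 n)$ without duplication, and the gap is wider in the batch setting. We also do not know whether the ratio of Theorem~\ref{thm:dup} can be achieved deterministically.

Finally, both of our methods use the fact that the delay does not depend on which jobs are grouped together. For independent jobs, the preemptive bound of Kawase et al.~\cite{KMPS} holds for every monotone subadditive setup function. Whether a polylogarithmic ratio is possible for such setup functions together with arbitrary precedence constraints remains open.

\end{document}
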